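\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalsize\centering}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalsize\centering}{\thesubsection.}{1em}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\crt}{\mathrm{crt}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\res}{{\restriction}}
\newcommand{\vep}{\varepsilon}
\newcommand{\itS}{\mathcal{S}}
\newcommand{\itT}{\mathcal{T}}
\newcommand{\itU}{\mathcal{U}}
\newcommand{\itV}{\mathcal{V}}
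\newcommand{\itW}{\mathcal{W}}
\newcommand{\Claim}[1]{\medskip\noindent{\em Claim #1.}}

\begin{document}
\title{\large\bf A SHORT PROOF OF CONDENSATION FOR MOUSE PAIRS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a fine condensation theorem for mouse pairs, including condensation of iteration strategies. It is a corrected form of a theorem stated by Steel and Trang. We show that their statement can fail when the critical point of the embedding is the successor of a measurable cardinal of the smaller mouse. Our proof needs no induction on the mouse order and no comparison theory for unsound mice. It leaves a few special cases of the original statement undecided, and we list them.
\end{abstract}

\section{INTRODUCTION}

A condensation theorem says that a sufficiently sound hull of a mouse is, with few exceptions, one of its levels. For pure extender mice the standard form is \cite[Theorem 9.3.2]{Z}. The comparison theory of \cite{S} makes it possible to ask the same of least branch hod mice, and to ask that the iteration strategy condense along with the mouse. Steel and Trang take up this question in \cite{ST}, with a view to $\square$ in HOD and to the full normalization theorem of \cite{SS}.

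We assume $\mathsf{AD}^+$ throughout, and all mouse pairs have scope HC. In the setting of \cite{ST}, $\pi\colon(H,\Psi)\to(M,\Sigma)$ is nearly elementary with critical point $\alpha$, and
\begin{itemize}
\item[(1)] $\rho(H)\le\alpha<\rho_{\deg(H)}(H)$, and $H$ is $\alpha$-sound,
\item[(2)] $H$ and $M$ are solid premice of the same kind and degree, and
\item[(3)] $H\in M$.
\end{itemize}
Let $(H_0,\Psi_0)$ be the type 1 core of $(H,\Psi)$. The main theorem of \cite{ST} asserts that either
\[
\text{(a) }(H_0,\Psi_0)\lhd(M,\Sigma)\qquad\text{or}\qquad
\text{(b) }(H_0,\Psi_0)\lhd\Ult_0((M,\Sigma),E^M_\alpha).
\]
This is false as stated: Proposition \ref{counter} gives a counterexample from one measurable cardinal. We prove the following.

\begin{theorem}\label{main}
Suppose that (1)--(3) hold, and that
\begin{itemize}
\item[(4)] $\alpha$ is not of the form $\mu^{+,H}$ with $\mu$ measurable in $H$, and
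\item[(5)] if $H$ has type 2, then $H_0$ is sound.
\end{itemize}
Then (a) holds if $E^M_\alpha=\emptyset$, and (b) holds otherwise, with one reservation. If $H$ has type 1B and is not projectum stable, we obtain the conclusion for the premice, but for the two strategies only that they have the same pullback to the strong core of $H$.
\end{theorem}

Hypothesis (4) is automatic when $\rho(H)<\alpha$, so the theorem gives what \cite{ST} needs for $\square$. Moreover (4) follows from (a), by Lemma \ref{total}, and (5) follows from either conclusion. The following parts of the statement in \cite{ST} are neither proved nor refuted here.
\begin{itemize}
\item The case that (4) fails and $E^M_\alpha\ne\emptyset$. This is the anomalous case, whose details \cite{ST} omits.
\item The full agreement of strategies in the case just reserved. The argument for it in \cite[Subclaim 5b]{ST} treats the copy map $\Ult(K,D)\to\Ult(\Ult(K,D),i_D(D))$ and the ultrapower map by $i_D(D)$ as one map. They differ at $\crt(D)$, and we have not found a short repair.
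\item The redundancy of (5). We doubt it, because the $\alpha$-soundness of a type 2 premouse allows a parameter that its core does not name.
\end{itemize}

The proof in \cite{ST} takes a counterexample minimal in the mouse order. It compares the phalanx $(M,H,\alpha)$ with a background construction, moving the phalanx up repeatedly. At each move it must verify that the new phalanx is still a counterexample, with cases for the types of the premice and the continuity of the map. It also needs a comparison theory for unsound pairs.

We separate the comparison from the discontinuities. In Section 3 we treat embeddings that can be moved up together with the full image of $H$. Nothing then has to be verified along the way, and the conclusion comes back down by elementarity. The remaining obstacle is that $\rho_{\deg(H)}(H)$ may have measurable cofinality in $M$. In Section 4 we remove it by one ultrapower, taken before the comparison begins. Two reductions let us compare only pairs of stable type 1.

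Much is borrowed. Pseudo-trees in which a phalanx moves up are due to Steel \cite[\S9.6]{S}. So is the argument that no strategy disagreements occur \cite[\S8.4]{S}; \cite{ST} imports it, while we write it out for our trees, in the language of \cite{SS}. Putting two premice at one node follows the bicephali of \cite{Sch}. The long ultrapower of Section 4, and its comparison with a collapsing level, come from the discontinuous case in \cite{ST}. Related arguments at uncountable cofinality appear in \cite{SZ} and \cite{A}.

\section{PRELIMINARIES}

\subsection{Premice and maps}

Our terminology is that of \cite{S} and \cite[\S2]{ST}. Premice are pfs premice, either pure extender or least branch. A cardinal is \emph{measurable in} $P$ if it is the critical point of a total extender on the $P$-sequence.

Let $P$ have degree $n$. Its reduct $P^n$ is formed with the parameter $w_n(P)=\langle\rho_n,\eta_n,p_n\rangle$, where $\eta_n$ is the $r\Sigma_n$ cofinality of $\rho_n$. The reduct formed with $p_n$ alone is $P^n_0$, and it codes the \emph{strong core} of $P$. We say $P$ has type 1A if it equals its strong core. Otherwise $P$ is the ultrapower of its strong core by an order zero measure $D$ on some $\hat\rho\ge\rho_n$. It has type 1B if $\hat\rho=\rho_n$, and type 2 if $\hat\rho>\rho_n$. We write $\hat\eta$ for the $r\Sigma_n$ cofinality of $\hat\rho$. The type 1 core of a type 2 pair is its strong core with the $i_D$-pullback strategy. $P^-$ is $P$ with its degree lowered by one.

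Proper initial segments of premice are sound and of type 1. If $P$ is solid, then $\rho(P)=\rho_{n+1}(P)$ is not measurable in $P$. A solid $P$ of type 1 is also \emph{stable}: if $\eta_n$ is measurable, then $\eta_n<\rho(P)$. $P$ is \emph{projectum stable} if $\eta_n$ is not measurable. It has \emph{stable type 1} if it has type 1A, or has type 1B and is projectum stable.

Let $G$ have type 1, with $\deg(G)=\deg(M)=n$. A \emph{lift} $\sigma\colon G\to M$ preserves $p_n$, and is the completion of a $\Sigma_0$, cardinal preserving map from $G^n$ into the reduct of $M$ formed with the parameter $\sigma(w_n(G))$. It is \emph{cofinal} if $\sigma``\rho_n(G)$ is cofinal in $\rho_n(M)$. Nearly elementary maps on type 1 premice are lifts, and so is $\pi\circ i_D\colon H_0\to M$ when $H$ has type 2. Trees are copied under lifts as in \cite[\S4.5]{S}. If the original tree drops and the copy does not, the copy map goes into an initial segment.

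Let $(M,\Sigma)[\alpha]$ be $(M,\Sigma)$ if $E^M_\alpha=\emptyset$, and otherwise its $0$-ultrapower by the plus extender $(E^M_\alpha)^+$, with the tail strategy.

\begin{lemma}\label{total}
If $R\lhd M$, and $\mu$ is a cardinal of $M$ that is measurable in $R$, then $\mu^{+,R}=\mu^{+,M}$.
\end{lemma}
\begin{proof}
Otherwise let $R'\lhd M$ be least with $R\unlhd R'$ and $\rho(R')\le\mu$. Then $\rho(R')=\mu$, and $\mu$ is measurable in $R'$. So $R'$ is not solid.
\end{proof}

\begin{proposition}\label{counter}
There is a $\pi\colon(H,\Psi)\to(M,\Sigma)$ of degree 0 satisfying (1)--(3) for which (a) and (b) both fail.
\end{proposition}
\begin{proof}
Let $W\models\mathsf{ZFC}$ be the premouse of a pure extender pair, with least measurable cardinal $\mu$. Let $M=W|\mu^{+++,W}$. Working in $W$, choose $\alpha\in(\mu,\mu^+)$ such that $X=\Hull^M_\omega(\alpha)$ has $X\cap\mu^+=\alpha$. Let $\pi\colon H\to M$ be the uncollapse of $\Hull_1^M(\alpha)$, and let $\Psi$ be the pullback strategy. This hull contains the order zero measure on $\mu$, and hence $\mu^{+,M}$. So $\crt(\pi)=\alpha=\mu^{+,H}$, and $\mu$ is measurable in $H$.

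For $q\in\mathrm{ran}(\pi)$, the set $\Th_1^M(\mu\cup\{q\})$ belongs to $X$, hence to $M||\alpha\subseteq H$. Thus $\rho(H)=\alpha$ and $p(H)=\emptyset$, so $H$ is $\alpha$-sound and solid. $M$ is solid because $\rho(M)=o(M)$, and $H\in M$ because $H$ is coded by a subset of $\alpha$ in $W$. By Lemma \ref{total}, $H$ is not an initial segment of $M$. Finally $E^M_\alpha=\emptyset$, since its critical point would be a measurable cardinal below $\mu$.
\end{proof}

The next lemma is the classical argument that good parameters of sound structures are very good.

\begin{lemma}\label{sound}
Let $G$ be solid, of type 1 and degree $n$, with $\rho(G)\le\alpha\le\rho(G)^{+,G}$ and $\alpha<\rho_n(G)$. Let $A=G^n$, or let $G$ have type 1A and $A=G^n_0$. If $A=\Hull_1^A((\alpha+1)\cup s)$ for some $s$ above $\alpha$ that is solid over $A$, then $G$ is sound.
\end{lemma}
\begin{proof}
All hulls are taken over $\alpha+1$. Call a parameter $a$ above $\alpha$ good if $\Th^A_1((\alpha+1)\cup a)\notin G$. By solidity, $s$ is the least good parameter. If $a>s$ is good, then ``$a$ is in the hull of some $a'<a$'' is a true $\Sigma_1$ statement, so it has a witness $a'$ in the hull of $a$. This $a'$ is good. By induction, every good parameter generates $A$. Apply this to $p(G)$ together with a code for $w_n(G)$. We get that $(\alpha+1)\cup p(G)$ generates $G^n$. By universality, the core of $G$ contains $\alpha+1$.
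\end{proof}

Call $M$ \emph{flat} if it has type 2 and $\hat\eta$ is not measurable in $M$. Nondropping iterates of flat premice are flat.

\begin{lemma}\label{flat}
Let $M$ be flat, of degree $k$. Then $M^-$ has stable type 1, and $\Ult_k(M,E)=\Ult_{k-1}(M,E)$ whenever $\crt(E)<\rho_k(M)$ is measurable in $M$.
\end{lemma}
\begin{proof}
Since $\hat\rho$ is regular in $M$, the witnesses to the values of a cofinal $r\Sigma_k$ map $\hat\eta\to\hat\rho$ are unbounded in $M^{k-1}$. So $\hat\eta<\rho_k(M)$ is the $\Sigma_1$ cofinality of $o(M^{k-1})$. Fix an increasing cofinal $\Sigma_1$ sequence $\langle\gamma_\xi\mid\xi<\hat\eta\rangle$.

Let $f$ be an $r\Sigma_k$ function used in the ultrapower. The map sending $u$ to the least $\xi$ such that $f(u)$ is witnessed below $\gamma_\xi$ belongs to $M$. As $\hat\eta$ is regular and $\hat\eta\ne\crt(E)$, this map is bounded on a set of measure one. On that set, $f$ is a function used in the $(k-1)$-ultrapower.

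If $k>1$ and $\eta_{k-1}(M)$ were measurable, it would be below $\rho_k(M)$ by the stability of $M^-$. Being the cofinality of $o(M^{k-1})$, it would then equal $\hat\eta$.
\end{proof}

\subsection{Trees and comparison}

Trees are normal and $\lambda$-separated, except for one tree in Lemma \ref{tight}. A tree embedding has maps $v,u$ on nodes, with $v(\delta)\le_T u(\delta)$, and maps $s_\delta$ and $t_\delta=\hat\imath_{v(\delta),u(\delta)}\circ s_\delta$ on models. It is \emph{extended} if $u$ sends last node to last node. We quote the following from \cite{S}.

\begin{itemize}
\item[(F1)] (\S\S9.2--9.3.) Tails of mouse pairs, and their pullbacks to premice, are mouse pairs. Their strategies are pullback consistent, strategy coherent, and determined by their action on $\lambda$-separated trees. They have the Dodd-Jensen property: if $\pi$ maps $(M,\Sigma)$ nearly elementarily into an initial segment of an iterate, then that segment is the whole iterate, the branch does not drop, and the iteration map is pointwise $\le\pi$ on ordinals.

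\item[(F2)] (8.4.3, 9.5.2.) Let $(M,\Sigma)$ have stable type 1, and let $N^*$ be a coarse strategy pair capturing it. Write $\Omega_Q$ for the induced strategy of a level $Q$ of the construction of $N^*$. There is a level $N$ such that for each level $Q\le N$, iterating away least disagreements gives a tree $\itU_Q$ by $\Sigma$ whose last pair has $(Q,\Omega_Q)$ as an initial segment. If $Q<N$, then $\itU_Q$ \emph{passes} $Q$: the segment is proper, or the main branch drops. If $Q=N$, neither happens.

\item[(F3)] (Chapter 4, 9.6.1.) An ultrapower along a branch leaves the projectum $\rho$ fixed if its critical point is $\ge\rho$, and otherwise raises it to $\sup i``\rho$. If a branch starts from a sound $R$, does not drop, and has critical points $\ge\rho(R)$, then $R$ is the core of its last model, and its embedding is the anticore map.

\item[(F4)] (4.10.9, \S9.6.) If the premouse of a mouse pair has type 1 and is stable, and its projectum is not measurable, then it is solid.

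\item[(F5)] (Shown in the proof of 4.10.9.) If such a premouse $R$ is sound, of degree $n>0$, and $\eta_n(R)$ is measurable in $R$, then $R^n_0$ is generated by $\rho(R)+1$ and its own standard parameter, which is solid.

\item[(F6)] (\S8.2, \S6.6.) A tree embedding defined up to $v(\delta)$ extends to the next node, given $u(\delta)\ge_T v(\delta)$ whose exit extender is $t_\delta(E_\delta)$. If $b\neq c$ are cofinal branches of $\itV$, then the normalizations $W(\itT,\itV^\frown b)$ and $W(\itT,\itV^\frown c)$ choose different cofinal branches of $W(\itT,\itV)$.
\end{itemize}

Say that $R$ \emph{first appears} at the least node whose model has $R$ as an initial segment. The following is a form of \cite[8.2.1]{S}.

\begin{lemma}\label{first}
Suppose that $R$ first appears at $\xi\le_T\theta$, and that $R'=\hat\imath_{\xi,\theta}(R)$ is defined. Then $R'$ first appears at some $\delta\in[\xi,\theta]_T$, and $\hat\imath_{\xi,\delta}\res R=\hat\imath_{\xi,\theta}\res R$.
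\end{lemma}
\begin{proof}
Let $\delta\in[\xi,\theta]_T$ be least such that all later critical points on the branch are above $o(\hat\imath_{\xi,\delta}(R))$. A plus extender sends its critical point above its length. So $o(R')$ is at least the length of every extender used before $\delta$.
\end{proof}

\section{COMPARING A PHALANX}

\begin{definition}
Let $G$ be a sound type 1 premouse of degree $n$, and $\alpha$ a cardinal of $G$ with $\rho(G)\le\alpha<\rho_n(G)$. Let $\vep=\alpha$ if $\alpha$ is a limit cardinal of $G$, and otherwise let $\vep$ be its cardinal predecessor. We call $(G,\alpha)$ a \emph{candidate over} $M$ if $G\in M$, $G||\alpha=M||\alpha$, and $\vep$ is a cardinal of $M$ below $\rho_{\deg(M)}(M)$ that is not measurable in $G$.
\end{definition}

For a candidate, $\vep\le\rho(G)\le\alpha$, because $G\in M$. Neither $\vep$ nor $\alpha$ is measurable in $G$.

\begin{definition}\label{amenable}
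Let $(G,\alpha)$ be a candidate over $M$. A lift $\sigma\colon G\to M'\unlhd M$ with $\sigma\res\vep=\mathrm{id}$ is \emph{amenable} if one of the following holds.
\begin{itemize}
\item[(i)] $\sigma\res G^n\in M$.
\item[(ii)] $M'=M$, $\sigma\res\alpha=\mathrm{id}$, and $\cof^M(\rho_n(G))$ is not measurable in $M$.
\item[(iii)] $\deg(M)=0$, $M'\in M$, and $\sigma\res x\in M$ for all $x\subseteq G$ in $M$ of $M$-cardinality $\le\vep$.
\end{itemize}
\end{definition}

Suppose $\sigma\res\alpha=\mathrm{id}$. Then $\sigma$ can be computed in $M$ on each $\Hull_1^{G^n|\eta}((\alpha+1)\cup p(G))$, for $\eta<\rho_n(G)$.\footnote{If $n=0$ and $o(G)=\xi+\omega$, ramify using the $S$-hierarchy.} For the same reason, (i) holds if $\sigma$ is not cofinal, or if $o(M')<o(M)$.

Let $i$ be a nondropping branch embedding on $M$, whose critical points are measurable and below the current image of $\vep$. If $\sigma$ is amenable, then the sets $i(x)$ with $\sigma\res x\in M$ cover $i(G^n)$. In case (ii) this is the continuity of $i$ at $\rho_n(G)$. In case (iii) it holds because the generators of $i$ are below $i(\vep)$. Let $i(\sigma)$ be the completion of $\bigcup_x i(\sigma\res x)$. This is a lift on $i(G)$, it is the identity below $i(\vep)$, and
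\[
i(\sigma)\circ i=i\circ\sigma .
\]
In cases (i) and (ii), no bound on the critical points is needed.

\begin{proposition}\label{compare}
Let $(M,\Sigma)$ be a mouse pair, $(G,\alpha)$ a candidate over $M$, and $\sigma\colon G\to M'\unlhd M$ an amenable lift. Suppose either that $M$ has stable type 1, or that $M=M'$ is flat and $G$ has type 1B. Then
\[
(G,\Sigma^\sigma)\lhd(M,\Sigma)[\alpha].
\]
\end{proposition}

The proof occupies the rest of this section. Fix $N^*$, $N$ and the $\itU_Q$ as in (F2), with $\sigma\in\mathrm{HC}^{N^*}$. If $M$ is flat, then by Lemma \ref{flat} and internal lift consistency, $M$ and $M^-$ have the same trees and branch choices. In that case we apply (F2) and Dodd-Jensen to $M^-$, and we count drops on the $M$-side as for $M^-$.

\subsection{The pseudo-trees}

For $Q\le N$ we build a pseudo-tree $\itS_Q$. Each node $\theta$ has a model $M_\theta$, with $M_0=M$. Some nodes are \emph{double}. At these, $i=i_{0,\theta}\colon M\to M_\theta$ is defined, and we set
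\[
\langle G_\theta,\alpha_\theta,\vep_\theta,\sigma_\theta\rangle=\langle i(G),i(\alpha),i(\vep),i(\sigma)\rangle .
\]
Let $P_\theta=G_\theta$ if $\theta$ is double, and $P_\theta=M_\theta$ otherwise. The rules are these.
\begin{itemize}
\item If $Q\unlhd P_\theta$, we stop and say that $\itS_Q$ \emph{reaches} $Q$. If the least disagreement between $P_\theta$ and $Q$ is an extender $E$ of $P_\theta$ at an index where $Q$ is passive, then $E_\theta=E^+$. We shall see that nothing else happens.
\item The predecessor $\xi$ of $\theta+1$ is determined as usual. If $\xi$ is double and $\crt(E_\theta)<\vep_\xi$, we apply $E_\theta$ to the longest possible initial segment of $M_\xi$. Otherwise we apply it to the longest possible initial segment of $P_\xi$. A branch \emph{switches} at a double node $\xi$ if it continues from $G_\xi$ or ends at $\xi$.
\item $\theta$ is double iff $[0,\theta)$ neither drops nor switches, and uses the same extenders as some branch $[0,\gamma)$ of $\itU_Q$. In particular, $0$ is double.
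\end{itemize}

We copy $\itS_Q$ to a tree $\itT_Q$ on $M$ with the same tree order, and $\Sigma$ chooses the branches of both. Let $\pi_\theta$ be the copy map on $M_\theta$. On $P_\theta$ we use $\pi^*_\theta=\pi_\theta\circ\sigma_\theta$ if $\theta$ is double, and $\pi_\theta^*=\pi_\theta$ otherwise. At a double node, all earlier extenders have length below $\vep_\theta$, and $\sigma_\theta\res\vep_\theta=\mathrm{id}$. So the maps agree as the Shift Lemma requires. If $\itS_Q$ reaches $Q$ at $\theta$, let $\pi_Q=\pi^*_\theta\res Q$. We define ``passes'' as in (F2), using $P_\theta$.

Let $\xi$ be double. Since $\vep_\xi$ is a cardinal of both $M_\xi$ and $G_\xi$, an extender with critical point below $\vep_\xi$ is total on both, or drops to a common initial segment. An extender applied to $G_\xi$ without dropping has a critical point measurable in $G_\xi$, hence above $\alpha_\xi$. The usual proof of closeness applies. Its only new step passes from sets definable over $G_\xi$ to sets in $M_\xi$, and this is immediate from $G_\xi\in M_\xi$. So (F3) and Lemma \ref{first} hold for $\itS_Q$.

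The rules are \emph{local}: if two targets agree below $\delta$, then their pseudo-trees and copies agree until an extender of length $\ge\delta$ is used. This holds even if the targets are levels in different iterates of $N^*$.

We prove the next three claims by simultaneous induction on levels $Q\le N$ such that all earlier levels are passed. By elementarity, they hold in the iterates of $N^*$ as well.

\Claim{1} $\itS_Q$ reaches $Q$. Moreover, suppose that $Q$ has last extender $B$, with background $B^*$ and critical point $\kappa$. Let $i^*$ be the $B^*$-ultrapower of an iterate of $N^*$ to which $B^*$ applies, and let $Z$ be a level in that iterate, reached by $\itS_Z$, that agrees with $Q$ below $\kappa^{+,Q}$. Then $i^*(\itS_Z)$ extends $\itS_Q$ by $B^+$. This is the first extender on the branch from $\kappa$ to $i^*(\kappa)$, and the embedding of that branch is a restriction of $i^*$. The same holds for the copies, with $\pi_Q(B)^+$ in place of $B^+$.

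\begin{proof}
Suppose first that $Q$ is the core of the previous level $X$. If $X$ is sound, then it is a proper initial segment of the last model of $\itS_X$, and $\itS_Q=\itS_X$. Otherwise $X$ is that last model. By (F3), the last drop on the main branch is to $Q^-\lhd P_\xi$, where $\xi$ is least with $\lh(E_\xi)>\rho(X)$, and the embedding from there on is the anticore map. By locality, $\itS_Q=\itS_X\res(\xi+1)$.

Now let $\deg(Q)=0$. Each proper initial segment of $Q$ is an initial segment of all sufficiently late earlier levels. By locality and induction, we arrive at a node $\theta$ such that $P_\theta|o(Q)$ and $Q$ differ at most in their last predicates. By Claim 3 and strategy coherence, the strategies agree on their proper initial segments. If $Q$ is branch-active, then pushforward consistency shows that the last predicates agree. If $Q$ is passive, we reach it in at most one more step.

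Suppose that $Q$ has last extender $B$, and let $\itS$ be $\itS_Z$ or $\itS_Q\res(\theta+1)$. The target of $i^*(\itS)$ agrees with $Q$ below $\lh(B)$ and is passive there, so $i^*(\itS)$ extends $\itS_Q\res(\theta+1)$. As $M$ is countable in $N^*$, the usual reflection argument shows that $\kappa$ is on the branch to $i^*(\kappa)$, with embedding $i^*\res M_\kappa$. The same holds in the copy. So the first extender $E^+$ used after $\kappa$ on this branch is compatible with $B$.

If $\lambda(E)<\lambda(B)$, then $E$ is a whole initial segment of $B$. So $E$ is on the sequence of the target, and would not have been used. If $\lambda(E)>\lambda(B)$, then $B$ is a whole initial segment of $E$. So $B$ is on the sequence of the target, which is false. Thus $E=B$. Hence $B$ is on the $P_\theta$-sequence, and $Q$ is reached at $\theta$.
\end{proof}

\Claim{2} Let $R\unlhd Q$ first appear at $\eta$ in $\itS_Q$, and let $r\colon R\to Y$ be its resurrection. Then $\itS_Y$ extends $\itS_Q\res(\eta+1)$, $\eta$ is on its main branch, and $r$ is a restriction of the branch embedding from $\eta$. Hence $\pi_Y\circ r=\hat\imath^{\itT_Y}_{\eta,\infty}\circ\pi^*_\eta$ on $R$.

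\begin{proof}
This is trivial if $R=Q$. Otherwise it follows from locality and induction, except when $Q$ is the core of an unsound $X$ and $R$ is moved by the anticore map $c$. In that case $\eta$ is the node $\xi$ of the previous proof, and $c$ is the branch embedding of $\itS_X$ from $\xi$. By Lemma \ref{first}, $c(R)$ first appears at a node $\eta'$ of this branch, and $c\res R=\hat\imath_{\xi,\eta'}\res R$. Now $r$ is $c$ followed by the resurrection of $c(R)$ from $X$, to which the induction hypothesis applies.
\end{proof}

\subsection{The strategies agree}

\Claim{3} $\Omega_Q=(\Sigma_{\itT_Q})^{\pi_Q}$.

\begin{proof}
Let $\itV$ be a tree on $Q$ of limit length by both strategies, and let $b=\Omega_Q(\itV)$. Convert $\itV^\frown b$ to a tree on $N^*$, as in \cite[\S4.8]{S}. This gives models $V_\gamma$, levels $Q_\gamma$ in $V_\gamma$, and maps $\psi_\gamma\colon M^\itV_\gamma\to Q_\gamma$. Let $\itT_\gamma$ and $\pi^\gamma$ be $\itT_{Q_\gamma}$ and $\pi_{Q_\gamma}$, as computed in $V_\gamma$. Since $N^*$ captures $\Sigma$, each $\itT_\gamma$ is by $\Sigma$.

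Let $\itW_\gamma=W(\itT_Q,\pi_Q(\itV^\frown b)\res(\gamma+1))$, and let $\chi_\gamma$ be the natural map of $M^\itV_\gamma$ into its last model. Put $F_\gamma=\chi_\gamma(E^\itV_\gamma)$, and let $a_\gamma$ be the node of $\itW_\gamma$ at which $F_\gamma$ first appears. We construct extended tree embeddings $\Phi_\gamma\colon\itW_\gamma\to\itT_\gamma$ whose last $t$-maps $t^\gamma$ satisfy
\begin{equation}\label{comm}
t^\gamma\circ\chi_\gamma=\pi^\gamma\circ\psi_\gamma .
\end{equation}
For $\nu<\gamma$, $\Phi_\gamma$ will agree with $\Phi_\nu$ up to $v(a_\nu)$. Let $\Phi_0$ be the identity.

\emph{Restriction.} Let $R\unlhd M^\itV_\gamma$, let $\chi_\gamma(R)$ first appear at $a$, and let $r\colon\psi_\gamma(R)\to Y$ be the resurrection. By Lemma \ref{first}, $t^\gamma(\chi_\gamma(R))$ first appears at a node $\eta\in[v(a),u(a)]$ of $\itT_\gamma$. By Claim 2, $\eta$ is on the main branch of $\itT_Y$. So we may redefine $u(a)$ to be the last node of $\itT_Y$. This gives an extended tree embedding $\itW_\gamma\res(a+1)\to\itT_Y$, whose last $t$-map, composed with $\chi_\gamma$, is $\pi_Y\circ r\circ\psi_\gamma$ on $R$.

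\emph{Successor steps.} Let $E=E^\itV_\gamma$ be applied to $P\unlhd M^\itV_\nu$, and let $a=a_\gamma$. Restrict $\Phi_\gamma$ to $M^\itV_\gamma|\lh(E)$, and $\Phi_\nu$ to $P$. We obtain
\[
\Phi'\colon\itW_\gamma\res(a+1)\to\itT_Y,\qquad \Phi''\colon\itW_\nu\res(d+1)\to\itT_Z,
\]
with resurrection maps $r',r''$ and last $t$-maps $t',t''$. Let $B$ be the last extender of $Y$, let $\kappa=\crt(B)$, and let $i^*\colon V_\nu\to V_{\gamma+1}$ be the ultrapower by its background. By the definition of the conversion, $Q_{\gamma+1}=i^*(Z)$ and
\[
\psi_{\gamma+1}([x,f])=i^*(r''\psi_\nu(f))(r'\psi_\gamma(x)).
\]
So $\itT_{\gamma+1}=i^*(\itT_Z)$. By Claim 1, this tree extends $\itT_Y$ by $t'(F_\gamma)$, and $\kappa<_T\xi+1\le_T i^*(\kappa)$, where $\xi$ is the last node of $\itT_Y$.

The tree $\itW_{\gamma+1}$ consists of $\itW_\gamma\res(a+1)$, then $F_\gamma$ applied at some node $\beta$, then a copy of $\itW_\nu\res[\beta,d]$.\footnote{Here $d$ is the last node of $\itW_\nu$, unless $F_\gamma$ causes a drop in model, in which case $d=\beta$.} Write $\varphi(\delta)=a+1+(\delta-\beta)$ for the copy of $\delta$, and $e_\delta$ for the map between the corresponding models. Let $\Phi_{\gamma+1}$ agree with $\Phi'$ up to $u(a)=\xi$, and put $u(\varphi(\delta))=i^*(u''(\delta))$. We show by induction on $\delta\in[\beta,d]$ that $v(\varphi(\delta))\le_T u(\varphi(\delta))$, and that
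\begin{equation}\label{shift}
t_{\varphi(\delta)}\circ e_\delta=i^*\circ t''_\delta .
\end{equation}
By (\ref{shift}), $t_{\varphi(\delta)}$ sends the exit extender at $\varphi(\delta)$ to the one at $u(\varphi(\delta))$, so (F6) lets us continue.

Let $\delta=\beta$. The embeddings $\Phi'$ and $\Phi''$ agree up to $v(\beta)$, and both send $\crt(F_\gamma)$ to $\kappa$. By Lemma \ref{first}, $\kappa\in[v(\beta),u''(\beta)]_T$. So
\[
v(a+1)=\xi+1\le_T i^*(\kappa)\le_T i^*(u''(\beta)).
\]
The branch embedding from $\kappa$ to $i^*(\kappa)$ is a restriction of $i^*$, and this gives (\ref{shift}).

At $\delta+1$, we have $v(\varphi(\delta)+1)=i^*(v''(\delta+1))\le_T u(\varphi(\delta+1))$. The two sides of (\ref{shift}) agree on the generators of $E_\delta$, by induction. They agree on the range of its ultrapower map, since all our maps commute with branch embeddings. So they are equal. At a limit $\delta$, the $v$-images of the nodes below $\varphi(\delta)$ lie on the branch to $i^*(v''(\delta))$. So does their supremum, and (\ref{shift}) passes to the direct limit.

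Finally, $t^{\gamma+1}$ agrees with $t'$ on $\lh(F_\gamma)$, and $\pi^{\gamma+1}=i^*(\pi_Z)$ agrees with $\pi_Y$ on $\lh(B)$. By (\ref{shift}) at $d$,
\[
t^{\gamma+1}\chi_{\gamma+1}([x,f])=i^*(t''\chi_\nu(f))(t'\chi_\gamma(x))=\pi^{\gamma+1}\psi_{\gamma+1}([x,f]),
\]
which is (\ref{comm}).

\emph{Limit steps.} Along a tail of the branch to $\gamma$, $\itW_\gamma$ is the direct limit of the $\itW_\nu$ under the maps $\varphi$ and $e$. Likewise $\itT_\gamma$ is the direct limit of the $\itT_\nu$ under the maps $i^*$. By the definition of $u$ and (\ref{shift}), the $\Phi_\nu$ commute with these systems, so they induce the $u$- and $t$-maps of $\Phi_\gamma$. For a node $y$, the $v$-image of each successor node $\le_W y$ is on the branch to $u(y)$, as this holds at a late stage $\nu$. Branches are closed, so $v(y)\le_T u(y)$. Equation (\ref{comm}) passes to the limit.

At the end we have embedded $W(\itT_Q,\pi_Q\itV^\frown b)$ into a tree by $\Sigma$. So it is by $\Sigma$, by strong hull condensation. Since $\Sigma$ normalizes well, the same is true with the branch $c=(\Sigma_{\itT_Q})^{\pi_Q}(\itV)$ in place of $b$. By (F6), $b=c$.
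\end{proof}

\subsection{The end of the comparison}

Let $i^\itU\colon M\to N$ be the iteration map of $\itU_N$.

\Claim{4} Some level $Q\le N$ is not passed by $\itS_Q$.

\begin{proof}
Otherwise, by Claim 3, $\pi_N\circ i^\itU$ maps $(M,\Sigma)$ into an initial segment of the last pair of $\itT_N$. That segment is proper or the branch drops, contrary to Dodd-Jensen.

This last inference has one exception, in which $M$ is flat, the main branch of $\itS_N$ switches, and it loses only one degree. Then the core of $N$ is an iterate of some $G_\tau$ above $\alpha_\tau$, so it has type 1B. But this core is also the type 1 core of a type 2 model on the main branch of $\itU_N$, so it has type 1A.
\end{proof}

Let $X$ be the first level not passed. So $X$ is the last model of $\itS_X$, and the main branch does not drop.

\Claim{5} The main branch of $\itS_X$ switches.

\begin{proof}
Otherwise its embedding $i$ maps $M$ to $X$. By Claim 3 and pullback consistency, $\Sigma=\Omega_X^i$. Dodd-Jensen for $\itU_X$ gives $X=N$ and $i^\itU\le i$. Dodd-Jensen for $\itT_X$ gives $\pi_X\circ i\le\pi_X\circ i^\itU$. So $i=i^\itU$, and by the initial segment condition the two branches use the same extenders. Then every node on the main branch of $\itS_X$ is double. So the branch switches at its last node.
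\end{proof}

Let the branch switch at $\tau$, and let $\gamma$ be the corresponding node of $\itU=\itU_X$. Thus $M^\itU_\gamma=M_\tau$, with the same embedding $i\colon M\to M_\tau$. Let $l\colon G_\tau\to X$ be the rest of the branch. Its critical points are above $\alpha_\tau$, so by (F3), $G_\tau$ is the core of $X$ and $l$ is the anticore map. Put $\rho=\rho(G_\tau)=\rho(X)$.

The extenders used in $\itU$ before $\gamma$ have length below $\vep_\tau\le\rho$. Also $X||\alpha_\tau=M_\tau||\alpha_\tau$, and $X$ is passive at $\alpha_\tau$. So if $E^\itU_\gamma$ exists, its length is at least $\alpha_\tau$, with equality iff $E^M_\alpha\neq\emptyset$.

\Claim{6} $X\neq N$.

\begin{proof}
Suppose $X=N$, so that the main branch of $\itU$ does not drop. Since $G_\tau\in M_\tau$, some subset of $\rho$ is in $M_\tau$ but not in $X$. So $\gamma$ is not the last node. Let $F$ be the first extender on the main branch with $\lh(F)\ge\alpha_\tau$. If $\crt(F)\ge\rho$, then $F$ is applied to $M_\tau$ without dropping, and all subsets of $\rho$ in $M_\tau$ are in $X$. So $\crt(F)<\rho\le\lh(F)$. But $F$ is a plus extender, so by (F3) either $\rho(X)\le\crt(F)$ or $\rho(X)>\lh(F)$.
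\end{proof}

So $\itU$ passes $X$. As in Claim 1, $G_\tau\lhd M^\itU_\xi$, where $\xi$ is the first node that is last or has $\lh(E^\itU_\xi)>\rho$. Moreover, if $X$ is unsound, then $l$ is the branch embedding of $\itU$ from $\xi$. By pullback consistency in $\itU$, Claim 3, and pullback consistency in $\itT_X$,
\[
(\Sigma^\itU_\xi)_{G_\tau}=\Omega_X^l=(\Sigma^\itT_\tau)^{\pi_\tau\circ\sigma_\tau},
\]
where $\Sigma^\itU_\xi$ and $\Sigma^\itT_\tau$ are the tail strategies in $\itU$ and $\itT_X$. Since $\pi_\tau\circ\sigma_\tau\circ i=i^\itT_{0,\tau}\circ\sigma$, the right side pulls back under $i\res G$ to $\Sigma^\sigma$.

If $E^M_\alpha=\emptyset$, then $\xi=\gamma$. So $i(G)\lhd i(M)$, and $G\lhd M$ by elementarity. The left side pulls back to $\Sigma_G$, as desired.

Suppose $F=E^M_\alpha\neq\emptyset$. Since $G_\tau$ is passive at $\alpha_\tau$, we have $\xi=\gamma+1$ and $E^\itU_\gamma=i(F)^+$. Setting $u(0)=\gamma$ embeds the tree $\langle F^+\rangle$ into $\itU\res(\gamma+2)$. The last map of this embedding agrees with $i$ on $M[\alpha]$ below $\alpha^{+,M[\alpha]}$. So $G\lhd M[\alpha]$ by elementarity. By strong hull condensation, the left side pulls back to $(\Sigma_{\langle F^+\rangle})_G$. This proves Proposition \ref{compare}.\hfill$\square$

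\section{CONDENSATION}

We first remove the restriction on the type of $M$.

\begin{corollary}\label{anyM}
Let $(M,\Sigma)$ be a mouse pair of degree $k$, $(G,\alpha)$ a candidate over $M$, and $\sigma\colon G\to M$ a lift with $\sigma\res\alpha=\mathrm{id}$. Suppose that $\sigma$ is not cofinal, or that $\cof^M(\rho_k(G))$ is not measurable in $M$. If $G$ has type 1B, suppose that $G$ is projectum stable and $\sigma$ is nearly elementary. Then $(G,\Sigma^\sigma)\lhd(M,\Sigma)[\alpha]$.
\end{corollary}
\begin{proof}
The lift $\sigma$ is amenable. If $G$ has type 1B, then $\sigma(\eta_k(G))=\hat\eta^M$ is not measurable in $M$. So $M$ has stable type 1 or is flat, and Proposition \ref{compare} applies.

Let $G$ have type 1A. If $M$ has stable type 1, we are done. If $M$ has type 2, then $\mathrm{ran}(\sigma)$ lies in the hull of $\rho_k(M)\cup p_k(M)$, so $\sigma$ factors through the type 1 core of $M$. That core agrees with $(M,\Sigma)$ below $\rho_k(M)$, and we apply Proposition \ref{compare} to it.

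In the remaining case $M$ has type 1B and $\eta_k(M)$ is measurable. Let $j$ be the $k$-ultrapower by its order zero measure. Then $j(M)$ has type 2, so the conclusion holds for $j(\sigma)\colon j(G)\to j(M)$. It pulls back under $j$, by elementarity and pullback consistency.
\end{proof}

\subsection{Measurable cofinality}

\begin{proposition}\label{meas}
Let $(M,\Sigma)$ be a mouse pair of degree $k$, and $(G,\alpha)$ a candidate over $M$. Let $\sigma\colon G\to M$ be a lift with critical point $\alpha$, nearly elementary if $G$ has type 1B. Suppose that $\kappa=\cof^M(\rho_k(G))$ is measurable in $G||\alpha$. Then $G\lhd M[\alpha]$, and the strategy of $G$ as an initial segment is $\Sigma^\sigma$. If $G$ has type 1B and $\eta_k(G)=\kappa$, we assert only that these two strategies have the same pullback to the strong core of $G$.
\end{proposition}
\begin{proof}
Let $\beta=\alpha^{+,G}$, allowing $\beta=o(G)$. The hulls $\Hull_1^{G^k|\eta}((\alpha+1)\cup p(G))$ are bounded in $\beta$ and exhaust it, so $\cof^M(\beta)=\kappa$.

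If $R\lhd G$ and $\rho(R)=\alpha<\rho_{\deg(R)}(R)$, then Proposition \ref{compare} applies to $\sigma\res R$, with $M$ taken at degree 0. So $G||\beta=M[\alpha]||\beta$. Moreover $\beta<\alpha^{+,M[\alpha]}$. If $E^M_\alpha=\emptyset$, this holds because $G\in M$. Otherwise both $\alpha$ and $\alpha^{+,M[\alpha]}$ have $M$-cofinality $\crt(E^M_\alpha)^+$, which is not $\kappa$.\footnote{$M[\alpha]$ is the ultrapower of $\Ult(M,E^M_\alpha)$ by a normal measure on $\vep$, and any $\vep$ functions below $u\mapsto u^{++}$ have a diagonal bound.}

Let $P\lhd M[\alpha]$ be the first level of height $\ge\beta$ with $\rho(P)\le\alpha$. It has the same subsets of $\alpha$ as $G$, and as above $\cof^M(\rho_{\deg(P)}(P))=\kappa$. Also $(P,\alpha)$ is a candidate over $M$. Indeed, if $\vep=\alpha$, then $\vep=\rho(P)$ is not measurable in $P$. If $\vep<\alpha$, use Lemma \ref{total}: either $\alpha$ is not a cardinal of $M=M[\alpha]$, or $\vep=\lambda(E^M_\alpha)$ is not measurable in $M[\alpha]$. We shall show that $G=P$.

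Let $j\colon(M,\Sigma)\to(M_1,\Sigma_1)$ be the $k$-ultrapower by the order zero measure on $\kappa$, and let $\alpha'=\sup j``\alpha$. If $\alpha'<j(\alpha)$, then $\alpha$ and $\alpha'$ have cofinality $\kappa$ in $M$ and $M_1$ respectively, so neither is an index. In all cases $j$ therefore carries $M[\alpha]$ to $M_1[\alpha']$.

Let $R$ be $G$ or $P$, and let $n=\deg(R)$. Put $A_R=R^n_0$ if $n>0$ and $\eta_n(R)=\kappa$, and put $A_R=R^n$ otherwise. By (F5) or by soundness, $A=A_R$ is generated by $\alpha+1$ and a solid parameter $s$ above $\alpha$. Let $A'$ be the transitive collapse of
\[
\{\,j(f)(x)\mid f\in A,\ x\in[\alpha']^{<\omega}\,\}.
\]
Let $t\colon A\to A'$ and $v\colon A'\to j(A)$ be the natural maps, and let $R'$ be the structure coded by $A'$. We use the same letters for the completions of these maps. When $A=R^n_0$, the domain of $t$ is the strong core of $R$.

\Claim{} $(R',\alpha')$ is a candidate over $M_1$, and $A'=A_{R'}$. Moreover $t(s)$ is the least parameter that generates $A'$ over $\alpha'+1$.

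\medskip\noindent{\em Proof of the claim.}
The map $t$ is cofinal and $\Sigma_0$, and it agrees with $j$ below $\alpha$. Since $\alpha$ is regular in $R$, $t(\alpha)=\alpha'$, and $t$ is continuous at all regular cardinals of $R$ other than $\kappa$. In particular a last extender remains total, so $R'$ is a premouse. It carries the $v$-pullback strategy.

If $A=R^n$, then $t$ is continuous at $\rho_n(R)$. So $R'$ has the type of $R$, and $\eta_n(R')=t(\eta_n(R))\neq\kappa$. If $A=R^n_0$, then $\rho_n(R')=t(f)(\kappa)$ for a continuous cofinal $f\colon\kappa\to\rho_n(R)$. This ordinal is singular in $R'$. So $R'$ has type 1A, and $\eta_n(R')=\kappa$. Thus $A'=A_{R'}$.

The parameter $t(s)$ generates $A'$ over $\alpha'+1$. It is solid because $t$ is cofinal, and so it is the least such parameter. Now $A'$ is the collapse of $\Hull_1^{j(A)|\sup j``o(A)}(\alpha'\cup\{j(\alpha)\}\cup j(s))$. So $R'\in M_1$, and $R'||\alpha'=M_1||\alpha'$. Hence $\rho(R')$ is $t(\vep)$ or $\alpha'$, and neither is measurable in $R'$. If $\eta_n(R')$ is measurable in $R'$, then it is below $t(\vep)$, by the stability of $R$. So $R'$ is solid by (F4), and sound by Lemma \ref{sound}.\hfill$\square$

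\medskip
Define $\sigma'\colon G'\to M_1$ by $\sigma'(t(f)(x))=j(\sigma(f))(x)$. This is well defined because $\sigma$ fixes the bounded subsets of $\alpha$. It is a lift, it is the identity below $\alpha'$, and $\sigma'\circ t=j\circ\sigma$. The cofinality of $\rho_k(G')$ in $M_1$ is $\kappa$, which is not measurable in $M_1$. If $G'$ has type 1B, then so does $G$, and $\eta_k(G)\ne\kappa$. In that case $G'$ is projectum stable, because a measurable $\eta_k(G)$ would be $\cof^M(\rho_k(G))$. So Corollary \ref{anyM} gives
\[
(G',\Sigma_1^{\sigma'})\lhd(M_1,\Sigma_1)[\alpha'].
\]
Proposition \ref{compare} applies to $v\colon P'\to j(P)\lhd M_1[\alpha']$, with $M_1[\alpha']$ taken at degree 0. It shows that $P'$, with its $v$-pullback strategy, is an initial segment of the same pair.

Since $G$ and $P$ have the same subsets of $\alpha$, we have $\alpha'^{+,G'}=\alpha'^{+,P'}$. Both $G'$ and $P'$ are the first level collapsing this ordinal. So they are equal, as pairs. By the claim, the two structures $A'$ are equal, and so are the two parameters $t(s)$. Both maps $t$ then have as range the hull of $j``\alpha\cup\{\alpha'\}\cup t(s)$. So $A_G=A_P$, and the maps are equal. A type 1 premouse is determined by its strong core, so $G=P$.

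Finally, pull the common strategy of $G'=P'$ back under $t$. As $\sigma'\circ t=j\circ\sigma$ and $v\circ t=j$, this shows that $\Sigma^\sigma$ agrees with the strategy of $P$ on the domain of $t$. That domain is $G$, unless $G$ has type 1B and $\eta_k(G)=\kappa$.
\end{proof}

\subsection{Proof of the theorem}

Conclusion (b) uses $E^M_\alpha$ rather than its plus version. One more application of Proposition \ref{compare} shows that this makes no difference.

\begin{lemma}\label{tight}
Let $(G,\alpha)$ be a candidate over $M$, let $F=E^M_\alpha\neq\emptyset$, and let $G\lhd M[\alpha]$. Then $G\lhd\Ult_0(M,F)$, and $(\Sigma_{\langle F\rangle})_G=(\Sigma_{\langle F^+\rangle})_G$.
\end{lemma}
\begin{proof}
$M[\alpha]$ is the ultrapower of $\Ult_0(M,F)$ by its order zero measure $D$ on $\vep=\lambda(F)$. The two models agree below $\alpha^{+,M[\alpha]}$, which gives the first assertion.

Let $\sigma=i_D\res G$. The model $M[\alpha]$ is closed under the $\vep$-sequences of $\Ult_0(M,F)$, so $\sigma$ satisfies Definition \ref{amenable}(iii) over $M[\alpha]$. By Proposition \ref{compare}, $(\Sigma_{\langle F^+\rangle})^\sigma=(\Sigma_{\langle F^+\rangle})_G$. The tree $\langle F\rangle$ embeds into $\langle F^+\rangle$ with last map $i_D$. So the left side is $(\Sigma_{\langle F\rangle})_G$, by strong hull condensation.
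\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=\deg(H)$ and $G=H_0$. Let $\sigma=\pi$ if $H$ has type 1, and $\sigma=\pi\circ i_D$ otherwise. Then $\crt(\sigma)=\alpha$ and $\Psi_0=\Sigma^\sigma$. We have $\alpha\le\rho(G)^{+,G}$, since otherwise $G$ and $M$ would have the same subsets of $\rho(G)$, whereas $G\in M$. So $G$ is sound, by Lemma \ref{sound} or by (5). With (4), it follows that $(G,\alpha)$ is a candidate over $M$. By Lemma \ref{tight}, it is enough to prove the theorem for $(M,\Sigma)[\alpha]$. Let $\kappa=\cof^M(\rho_k(G))$, so that $\kappa\le\alpha$.

If $G$ has type 1B and is not projectum stable, then $\eta_k(G)<\rho(G)$ by stability. So $\kappa=\eta_k(G)$, and Proposition \ref{meas} gives what we asserted. Assume we are not in this case. By Corollary \ref{anyM}, we may also assume that $\sigma$ is cofinal and that $\kappa$ is measurable in $M$.

If $\kappa<\alpha$, then $\kappa$ is measurable in $G$, because $\sigma$ is $\Sigma_1$ elementary on the reducts. By (4), $\kappa^{+,G}<\alpha$. So the order zero measure on $\kappa$ is indexed below $\alpha$.\footnote{It cannot be the last extender of $G$, for then $k=0$ and $\cof^M(o(G))=\kappa^+$.} Now Proposition \ref{meas} applies.

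If $\kappa=\alpha$, let $j\colon M\to M_1$ be the $k$-ultrapower by the order zero measure on $\alpha$. Then $\alpha$ is not measurable in $M_1$, and Corollary \ref{anyM} applies to $j\circ\sigma\colon G\to M_1$. The pairs $M$ and $M_1$ agree below $\alpha^{+,M}$, by strategy coherence, and the pullback strategy for $G$ is unchanged. So (a) holds.
\end{proof}

\end{document}
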